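# Kaluza-Klein Graviton Scattering on Ricci-Flat Spaces: Exact Equivalence Theorem and Double-Copy beyond Leading Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the tree amplitudes of $N\geqslant4$ Kaluza-Klein (KK) gravitons in General Relativity on $\mathbb R^{1,3}\times Y$, where $Y$ is any closed Ricci-flat manifold. We derive a Gravitational Equivalence Theorem without residual term for all five helicities. With it we prove that, at fixed angles and away from the KK poles, every amplitude grows at most as $E^2$, and that each coefficient of its high energy expansion is a local integral over $Y$. We then construct these coefficients by double-copy. Through the next-to-leading order $\mathcal O(E^0)$, and for every $N$, the amplitude is given by the Kawai-Lewellen-Tye formula with a deformed product of two flat-space $N$-gluon amplitudes. The deformation is explicit and linear in the Riemann tensor of $Y$. For any $w$, the term of order $E^{2-w}$ follows by a finite recursion from flat-space gluon amplitudes with at most $N+\lfloor w/2\rfloor$ legs. We check the curvature terms against a direct four-point Feynman calculation.

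## 1 Introduction

Gravity with compact extra dimensions [1] appears in four dimensions as a tower of massive spin-2 Kaluza-Klein (KK) states. Their masses and couplings depend on the internal geometry. For the geometries of most interest to string theory, such as Calabi-Yau and $G_2$ manifolds, these data are not known in closed form, and even a four-point amplitude is an infinite sum over exchanged modes. It is therefore useful to know which properties of the amplitudes hold for every such space.

The first property is a cancellation of energy powers. Single diagrams for four longitudinal KK gravitons grow as $E^{10}$, while their sum grows as $E^2$. This was found by direct calculation in flat and warped 5d models [2]. Bonifacio and Hinterbichler [3] established it at four points on closed Ricci-flat manifolds by means of sum rules, which were recently used to bound scalar masses [4]. Hang and He [5] explained the cancellation in flat 5d, for any number $N$ of legs, by a Gravitational Equivalence Theorem (GRET) modelled on that of KK gauge theory [6]. The GRET replaces longitudinal gravitons by Goldstone bosons, up to a residual term. Refs. [7,8] extended it to warped 5d and to helicities $\pm1$, and Ref. [7] gave a form in which the residual term is manifestly suppressed.

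The second property is the double-copy of Kawai-Lewellen-Tye (KLT) [9] and Bern-Carrasco-Johansson (BCJ) [10]. Ref. [5] constructed the flat 5d four-point amplitudes in this way at the leading order (LO), $\mathcal O(E^2)$, and the next-to-leading order (NLO), $\mathcal O(E^0)$. On tori the construction is exact for all $N$ [11,12], but the spectral condition behind it selects toroidal spectra [12]. For warped 5d and $N\geqslant4$, Ref. [8] obtained a double-copy at the LO. On other curved vacuum backgrounds there are three-point results for plane waves [13] and conjectures at higher multiplicity [13,14]; see Ref. [15] for a review. We know of no earlier double-copy formula for $N$-point KK amplitudes on a general curved Ricci-flat space.

In this work we establish both properties for every closed Ricci-flat $Y$, every $N\geqslant4$, and all helicities and KK levels. Our main result is the double-copy through the NLO,

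$$
\mathcal M_N=\int_Y\sum_{\alpha,\beta}A(1,\alpha,N\!-\!1,N)\star\big(S[\alpha|\beta]\,A(1,\beta,N,N\!-\!1)\big)+\mathcal O(E^{-1}).
\tag{1.1}
$$

Here $A$ is a color-ordered gluon amplitude in flat space and $S$ is the usual KLT kernel. The product $\star$, given in Eq. (5.2), contains the Riemann tensor and acts on the Goldstone wavefunctions of the external states. No sum over exchanged modes remains. The main step of the proof is to show that the BCJ relation for one additional gluon fixes the curvature dependence in terms of $N$-point data. All our results concern tree amplitudes on unwarped products.

Section 2 derives the exact GRET, and section 3 proves the energy cancellation and the locality of the expansion. Section 4 relates the expansion to flat-space amplitudes and gives the LO double-copy. Section 5 proves Eq. (1.1) and gives the recursion for all higher orders. Section 6 summarizes, and Appendix A contains the Feynman-diagram check.

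## 2 Formulation of the Exact Gravitational Equivalence Theorem

### 2.1 Setup and Feynman Rules

Let $(Y,\gamma)$ be a closed connected Ricci-flat manifold of dimension $n$ and volume $V$. We expand the action $(2/\hat\kappa^2)\int\!\sqrt{-g}\,R$ with $g=\eta\oplus\gamma+\hat\kappa h$ and mostly plus signature. The 4d coupling is $\kappa^2=\hat\kappa^2/V$.

Capital indices refer to the full spacetime, with background derivative $\hat\nabla$. The indices $a,b,c,d$ are orthonormal on $Y$, with derivative $\nabla$ and $[\nabla_c,\nabla_d]v_a=R_{abcd}v_b$. The mass operator is the Lichnerowicz operator,

$$
\Delta H_{AB}=-\nabla^2H_{AB}-2R_{ACBD}H^{CD}.
\tag{2.1}
$$

It commutes with traces and, since $Y$ is Ricci-flat, with divergences. A transverse traceless field $e^{ip\cdot x}H(y)$ solves the linearized Einstein equation if $(p^2+\Delta)H=0$.

We use the background de Donder gauge and do not expand internal lines in modes. Each vertex is an integral over $Y$ containing either two derivatives or one Riemann tensor. A line with 4d momentum $P$ carries $(P^2+\Delta)^{-1}$ times a constant trace reversal. This includes the exchange of all KK towers.

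We will use two standard facts about tree amplitudes.

* One may solve the field equations perturbatively from the seed $\sum_{i<N}t_ih_i$, where $t_i^2=0$. The amplitude is then the pairing of $h_N$ with the source of order $t_1\cdots t_{N-1}$ [16].
* The amplitude does not depend on the gauge-fixing, and is unchanged when an external solution is shifted by $\hat\nabla_{(A}\xi_{B)}$.

The product of a vacuum solution with a flat torus of unit volume is again a vacuum solution. By the first fact, adding such a torus to $Y$ does not change the amplitudes of the original states. *We may therefore take $n$ as large as we wish*, and we assume $n\geqslant2N+1$ in the proofs of sections 4 and 5.

Our results also hold on a quotient of $Y$ by a finite isometry group, such as $S^1/\mathbb Z_2$, because the vertices and propagators preserve invariant fields.

### 2.2 Goldstone Wavefunctions

For each external momentum $p$, choose a null 4-vector $r$ with $r\cdot p\neq0$. Let $\Pi$ be the 2-plane in $\mathbb R^{1,3}$ orthogonal to $p$ and $r$, with metric $\delta^\Pi$ and helicity basis $\epsilon_\pm$. By a *Goldstone wavefunction* we mean a symmetric traceless tensor $\chi(y)$ on $\Pi\oplus TY$ with $\Delta\chi=M^2\chi$, where $M^2=-p^2$. We associate with it the field

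$$
h[\chi]_{AB}=e^{ip\cdot x}\,\mathcal E_A{}^C\mathcal E_B{}^D\chi_{CD},
\qquad
\mathcal E_A{}^B=\delta_A^B+\frac{i\,r_A\nabla^B}{r\cdot p}.
\tag{2.2}
$$

This field is traceless because $r$ is null and orthogonal to $\Pi\oplus TY$. It is transverse because $(ip^A+\nabla^A)\mathcal E_A{}^B=ip^B$ annihilates $\chi$. Since $\Delta$ commutes with divergences, it solves the linearized equations.

A massive KK graviton is the field $\varepsilon_{\mu\nu}\Psi$, where $\Psi=e^{ip\cdot x}\psi(y)$, $-\nabla^2\psi=M^2\psi$ and $\int_Y\psi^2=1$. Its polarizations are

$$
\varepsilon_{\pm2}=\epsilon_\pm\epsilon_\pm,\qquad
\varepsilon_{\pm1}=\frac{\epsilon_\pm\epsilon_L+\epsilon_L\epsilon_\pm}{\sqrt2},\qquad
\varepsilon_0=\frac{2\epsilon_L\epsilon_L-\delta^\Pi}{\sqrt6},
\tag{2.3}
$$

with $\epsilon_L=p/M+Mr/(r\cdot p)$. These are the usual helicity states when $r$ points opposite to the particle's motion.

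As in Refs. [7,17], we remove the growing part $p/M$ by a gauge transformation. Define $L_A=\epsilon_{L\,A}+i\hat\nabla_A/M$. Replacing $\epsilon_L$ by $L$ in $\varepsilon\Psi$ changes this field by a term $\hat\nabla_{(A}\xi_{B)}$. On fields of momentum $p$ we have $L_\mu=Mr_\mu/(r\cdot p)$ and $L_a=i\nabla_a/M$. Ricci-flatness gives $\nabla^2\nabla_b\psi=-M^2\nabla_b\psi$, and hence

$$
L_A\Psi=\frac iM\,\mathcal E_A{}^a\nabla_a\Psi,
\qquad
L_AL_B\Psi=-\frac1{M^2}\,\mathcal E_A{}^a\mathcal E_B{}^b\nabla_a\nabla_b\Psi .
$$

Thus $\varepsilon_\lambda\Psi$ is gauge equivalent to $h[\chi_\lambda]$, where

$$
\chi_{\pm2}=\epsilon_\pm\epsilon_\pm\psi,\qquad
\chi_{\pm1}=\frac{i(\epsilon_\pm\nabla\psi+\nabla\psi\,\epsilon_\pm)}{\sqrt2M},\qquad
\chi_0=-\frac1{\sqrt6}\Big(\delta^\Pi\psi+\frac{2\nabla\nabla\psi}{M^2}\Big).
\tag{2.4}
$$

These tensors are traceless. They are eigenfunctions of $\Delta$, which also commutes with the gradient and the Hessian. They have unit norm because $\int|\nabla\psi|^2=M^2$ and $\int|\nabla\nabla\psi|^2=M^4$.

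Applying gauge invariance to each leg, *we obtain the GRET as an exact identity, for all helicities and at every energy away from the poles:*

$$
\mathcal M_N[\varepsilon_{\lambda_1}\Psi_1,\dots,\varepsilon_{\lambda_N}\Psi_N]
=\mathcal M_N\big[h[\chi_1],\dots,h[\chi_N]\big].
\tag{2.5}
$$

On a circle, $\chi_0$ has the internal component $\sqrt{2/3}\,\psi$ of the scalar Goldstone boson of Ref. [5]. For $n>1$, its place is taken by the full Hessian of $\psi$. From now on the $\chi_i$ may be any Goldstone wavefunctions, so KK vectors, scalars and massless states are also allowed.

## 3 Energy Cancellation and Locality of the High Energy Expansion

### 3.1 Kinematics

Choose real 4-momenta $\bar p_i(\mu)$, analytic in $\mu=(\mu_1,\dots,\mu_N)$ near zero, with $\sum_i\bar p_i=0$ and $\bar p_i^2=-\mu_i$. Choose $r_i$ and $\epsilon_{i\pm}$ analytic as well, with $r_i\cdot\bar p_i\neq0$. A subscript $I$ denotes a sum over a set of legs. We assume $\bar p_I^2(0)\neq0$ for $2\leqslant|I|\leqslant N-2$. By the implicit function theorem, such a family passes through every massless configuration with this property.

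The fixed-angle limit is

$$
p_i=E\,\bar p_i(M_1^2/E^2,\dots,M_N^2/E^2),\qquad E\to\infty,
\tag{3.1}
$$

with the components of the $\chi_i$ held fixed.

Tree amplitudes have KK poles at arbitrarily high energies, so some energies must be excluded. We fix a unit of length and any $\nu\geqslant n$, and require in every channel

$$
\operatorname{dist}(-p_I^2,\operatorname{spec}\Delta)\geqslant E^{-\nu}.
\tag{3.2}
$$

By Weyl's law, this removes from $[E,2E]$ a set of measure $\mathcal O(E^{n-1-\nu})$. The excluded energies thus have finite total measure.

### 3.2 Power Counting with the Full KK Tower

On each internal line we insert the identity

$$
\frac1{P^2+\Delta}=\sum_{j<m}\frac{(-\Delta)^j}{(P^2)^{j+1}}+\frac{(-\Delta)^m}{(P^2)^m}\frac1{P^2+\Delta}.
\tag{3.3}
$$

The operator $\Delta$ is elliptic. It acts trivially on 4d indices, so it is self-adjoint for the positive fiber metric in which those indices are contracted with $\delta_{\mu\nu}$. We define Sobolev norms by powers of $\Delta$ plus a large constant. By Eq. (3.2), the last term of Eq. (3.3) has norm $\mathcal O(E^{\nu-2m})$ from $H^{s+2m}$ to $H^s$.

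For $s>n/2$, a vertex is a multilinear map from $H^{s+2}$ to $H^s$ with norm $\mathcal O(E^2)$. The external fields (2.2) are bounded in every $H^s$, uniformly in $E$. Composing these bounds along a tree, any term with at least one remainder is $\mathcal O(E^{c-2m})$, where $c$ does not depend on $m$. Such terms can be made smaller than any given power of $E$.

The other terms are integrals of local expressions. Assign *weight* one to $\nabla$, and weight two to $R_{abcd}$ and $M_i^2$. A tree has one more vertex than it has internal lines, so its terms of weight zero scale as $E^2$. Each unit of weight costs a factor $1/E$, whether it comes from a vertex, a propagator or $\mathcal E$.

We expand the coefficients in $M_i^2/E^2$ and replace $M_i^2\chi_i$ by $\Delta\chi_i$. We then integrate by parts until $\chi_N$ is undifferentiated. Finally we symmetrize the derivatives on each other $\chi_i$, which produces curvature terms of the same weight.

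*We conclude that, for every $W$ and for $E\to\infty$ subject to Eq. (3.2),*

$$
\mathcal M_N=\sum_{w=0}^{W-1}E^{2-w}\int_YB_w+\mathcal O(E^{2-W}).
\tag{3.4}
$$

*Here $B_w$ is a finite sum of contractions, of total weight $w$, of $\chi_N$, symmetrized derivatives of $\chi_1,\dots,\chi_{N-1}$, and derivatives of the Riemann tensor. Its coefficients depend neither on the metric of $Y$ nor on the KK levels.* The constant in the error term may depend on both.

In particular, the superficial growth $E^{2N+2}$ of $N$ longitudinal gravitons [5] cancels down to $E^2$ on every $Y$. Internal indices must also contract in pairs. If the external states are KK gravitons and an even number of them have helicity $\pm1$, all $B_w$ with odd $w$ therefore vanish.

## 4 Structure of KK Graviton Amplitudes from Flat-Space Amplitudes

### 4.1 Gauge Amplitudes and the LO Double-Copy

We now set $E=1$, since the weight keeps track of its powers. Take small vectors $k_1,\dots,k_{N-1}\in\mathbb C^n$, put $k_N=-\sum_{i<N}k_i$, and take $\zeta_i\in\Pi_i\oplus\mathbb C^n$. In flat $(4+n)$-dimensional space these define null momenta and transverse polarizations,

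$$
K_i=\big(\bar p_i(k_1^2,\dots,k_N^2),\,k_i\big),\qquad
\epsilon_i=\zeta_i-\frac{k_i\cdot\zeta_i}{r_i\cdot\bar p_i}\,r_i .
\tag{4.1}
$$

The gluon amplitudes become power series in the unconstrained variables $k_1,\dots,k_{N-1}$. They are linear in each $\zeta_i$, and the internal vectors enter only through scalar products, in a form independent of $n$. A tilde denotes the same function of a second set of polarizations $\tilde\zeta_i$.

We absorb couplings and overall constants into the gluon amplitudes and use the following flat-space results [9,10,18].

**(a)** The graviton amplitude is the restriction to symmetric traceless tensors $\zeta_i\tilde\zeta_i$ of

$$
\mathcal M_N^{\rm flat}=\sum_\alpha A_\alpha\widetilde{\mathcal N}_\alpha,\qquad
A_\alpha=A(1,\alpha,N\!-\!1,N),\qquad
\mathcal N_\alpha=\sum_\beta S[\alpha|\beta]A(1,\beta,N,N\!-\!1).
\tag{4.2}
$$

Here $\alpha,\beta$ permute the legs $2,\dots,N-2$. Each entry of $S$ is a product with one factor for each permuted leg $j$, and this factor is a sum of invariants $K_j\cdot K_l$.

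**(b)** Assign $\mathcal N_\alpha$ to the half-ladder graph $(1,\alpha,N\!-\!1,N)$ and zero to the other half-ladders with ends $1,N$. Extend this to all cubic graphs $\Gamma$ by the Jacobi identities. The color-dressed gluon amplitude is then $\mathcal A_N=\sum_\Gamma\mathcal C_\Gamma\mathcal N_\Gamma/d_\Gamma$, where $d_\Gamma$ is the product of $K_I^2$ over the internal edges.

**(c)** Any numerators obeying the Jacobi identities generate partial amplitudes that obey the BCJ relations. The sum $\sum_\Gamma\mathcal N_\Gamma\widetilde{\mathcal N}_\Gamma/d_\Gamma$ equals the KLT bilinear of these partial amplitudes.

Let $\operatorname{Op}$ be the linear map that turns a polynomial in the $k_i$ into a differential expression by

$$
\zeta_i\tilde\zeta_i\,k_i^{a_1}\cdots k_i^{a_j}\ \longmapsto\ (-i)^j\,\nabla_{(a_1}\cdots\nabla_{a_j)}\chi_i .
\tag{4.3}
$$

The construction of $B_w$ was algebraic, so it also applies to plane waves in flat space. There it gives the Taylor expansion of $\mathcal M_N^{\rm flat}$. This fixes all terms without curvature. Writing $[\ ]_w$ for the part of degree $w$ in the internal momenta, we find

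$$
B_0=\operatorname{Op}[\mathcal M_N^{\rm flat}]_0,\qquad
B_1=\operatorname{Op}[\mathcal M_N^{\rm flat}]_1,\qquad
B_2=\operatorname{Op}\big([\mathcal M_N^{\rm flat}]_2+\rho(R)\big).
\tag{4.4}
$$

The remaining term $\rho(R)$ is linear in the Riemann tensor and independent of the $k_i$.

*The LO amplitude is thus the integral over $Y$ of the massless KLT formula, evaluated on the position-dependent polarizations $\chi_i(y)$.* This extends the overlap integrals found in 5d [7,8].

### 4.2 Four-Point Longitudinal Amplitudes

Let $s=-p_{12}^2$, $t=-p_{14}^2$ and $u=-p_{13}^2$. At $k_i=0$ and for polarizations along $Y$, the KLT formula is $\hat\kappa^2\mathsf K\widetilde{\mathsf K}/(4stu)$, where $\mathsf K$ is the first line of Eq. (A.1).

A helicity-zero wavefunction also has a part that is pure trace on $TY$. At $k_i=0$ this is the volume modulus of a torus, which couples to the other scalars only through graviton exchange. Let $\varphi_i$ be the $TY$ block of $\chi_i$ and put $\langle ij\rangle=\operatorname{tr}\varphi_i\varphi_j+\frac12\operatorname{tr}\varphi_i\operatorname{tr}\varphi_j$. For any four longitudinal KK gravitons we obtain

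$$
\begin{aligned}
\mathcal M_4=\frac{\hat\kappa^2}4\int_Y\Big\{&\frac{tu}s\langle12\rangle\langle34\rangle+\frac{su}t\langle14\rangle\langle23\rangle+\frac{st}u\langle13\rangle\langle24\rangle\\
&+2\operatorname{tr}\big(u\,\varphi_1\varphi_2\varphi_3\varphi_4+t\,\varphi_1\varphi_2\varphi_4\varphi_3+s\,\varphi_1\varphi_3\varphi_2\varphi_4\big)\Big\}+\mathcal O(E^0).
\end{aligned}
\tag{4.5}
$$

The trace parts drop out of the second line, as they should, because $s+t+u=0$ at this order. For four identical states Eq. (4.5) becomes

$$
\mathcal M_4=\frac{\kappa^2C}{64}\frac{(7+\cos2\theta)^2}{\sin^2\theta}\,s+\mathcal O(E^0),\qquad
C=\frac V9\int_Y\Big(\psi^2+\frac{2|\nabla\nabla\psi|^2}{M^4}\Big)^2 .
\tag{4.6}
$$

The Cauchy-Schwarz inequality gives $C\geqslant1$, so the growth $E^2$ is attained by every massive KK graviton on every $Y$. On $S^1/\mathbb Z_2$ we have $C=3/2$, which reproduces the coefficient $3\kappa^2/128$ of Ref. [5].

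### 4.3 Curvature from Additional Gravitons

To reach the curvature terms we use the familiar description of a background as a superposition of external quanta (see, e.g., Ref. [14]). Take $\ell$ generic pairs $e_\lambda,q_\lambda\in\mathbb C^n$ with $e_\lambda^2=q_\lambda^2=e_\lambda\cdot q_\lambda=0$, and parameters with $\tau_\lambda^2=0$. Let $\gamma(\tau)$ be the formal Ricci-flat metric, in de Donder gauge, that starts with

$$
\gamma_{ab}=\delta_{ab}+\sum_\lambda\tau_\lambda\,e_{\lambda a}e_{\lambda b}\,e^{iq_\lambda\cdot y}+\cdots .
\tag{4.7}
$$

Let $\chi_i(\tau)$ solve $\Delta\chi_i=k_i^2\chi_i$ on this metric and reduce to a plane wave of momentum $k_i$ at $\tau=0$. Both series terminate, and their coefficients are homogeneous of degree zero in $(k,q)$.

We impose $\sum k_i+\sum q_\lambda=0$ and write $\langle B\rangle$ for the coefficient of $\tau_1\cdots\tau_\ell$ in $\sqrt\gamma B$. This coefficient does not depend on $y$ and vanishes for a total derivative, so it can replace $\int_Y$. We claim that

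$$
\langle B_w\rangle=[\mathcal M^{\rm flat}_{N+\ell}]_w .
\tag{4.8}
$$

On the right, the first $N$ legs are given by Eq. (4.1). The others have momenta $(0,q_\lambda)$ and are normalized as in Eq. (4.7). The degree $w$ now counts both $k$ and $q$.

To prove this, solve the Einstein equation first in the $\tau_\lambda$ and then in $t_1,\dots,t_{N-1}$. At order $t_1\cdots t_{N-1}$ it reads $\mathcal D(\tau)h=\mathcal J(\tau)$, where $\mathcal D(\tau)$ is the linearized Einstein operator. The $N$-point amplitude on the background is $\langle h_N(\tau)\cdot\mathcal J(\tau)\rangle$.

The equation can be solved at every order in $\tau$ except the highest, because the corresponding momenta are off shell. Call this partial solution $h'$. Then $\mathcal J-\mathcal Dh'$ is $\tau_1\cdots\tau_\ell$ times the source that defines $\mathcal M_{N+\ell}^{\rm flat}$. Since $\mathcal D$ is symmetric and annihilates $h_N(\tau)$, the term $\mathcal Dh'$ drops out of the pairing. The two amplitudes are therefore equal, and their parts of degree $w$ give Eq. (4.8).

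## 5 Construction of KK Graviton Amplitudes by Double-Copy beyond Leading Order

### 5.1 The Deformed KLT Product

Let $F$ and $G$ be power series of the kind described below Eq. (4.1). With $\partial_i^a=\partial/\partial k_i^a$, define

$$
\begin{aligned}
J_i^{ab}&=\zeta_i^a\frac{\partial}{\partial\zeta_i^b}-\zeta_i^b\frac{\partial}{\partial\zeta_i^a},\\
Z_j^{ab}F&=\sum_{i<N}\Big[\frac{1+\delta_{ij}}2\,J_i^{ab}\frac{\partial F}{\partial(k_i\!\cdot\!k_j)}
+\frac14\big(\zeta_i^a\partial_i^b-\zeta_i^b\partial_i^a\big)\frac{\partial F}{\partial(\zeta_i\!\cdot\!k_j)}\Big].
\end{aligned}
\tag{5.1}
$$

Restoring the powers of $E$, the deformed product is

$$
\begin{aligned}
F\star G={}&\sum_{w=0}^2E^{2-w}\operatorname{Op}[F\widetilde G]_w\\
&+\frac14R_{abcd}\sum_{j<N}\operatorname{Op}\Big[(J_j^{ab}\partial_j^cF)(\partial_j^d\widetilde G)+(\partial_j^dF)(\tilde J_j^{ab}\partial_j^c\widetilde G)\\
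&\hspace{32mm}-2(J_j^{ab}F)(\tilde Z_j^{cd}\widetilde G)-2(Z_j^{ab}F)(\tilde J_j^{cd}\widetilde G)\Big]_0 .
\end{aligned}
\tag{5.2}
$$

*We will prove that, for every closed Ricci-flat $Y$, every $N\geqslant4$ and all Goldstone wavefunctions, in the limit of section 3.1,*

$$
\mathcal M_N=\int_Y\sum_\alpha A_\alpha\star\mathcal N_\alpha+\mathcal O(E^{-1}).
\tag{5.3}
$$

*For longitudinal KK gravitons the error is $\mathcal O(E^{-2})$.* By Eqs. (3.4) and (4.4), it remains only to compute $\rho(R)$.

We note one property of $\star$. For $I\subset\{1,\dots,N-1\}$, Eq. (5.1) gives at $k=0$

$$
Z_j(k_I^2F)=\begin{cases}J_IF,&j\in I,\\0,&j\notin I.\end{cases}
\tag{5.4}
$$

It follows that $(k_I^2F)\star G=F\star(k_I^2G)$. The $k_I^2$ span the products $k_i\cdot k_j$, so the KLT kernel may be placed in either factor.

### 5.2 Numerators with One Additional Gluon

We take $\ell=1$ in section 4.3, so that $k_N=-q-\sum_{i<N}k_i$, and set

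$$
z_i=2q\cdot k_i,\qquad \sigma_i=e_aq_bJ_i^{ab},\qquad a_i=e\cdot k_i+\sigma_i .
\tag{5.5}
$$

The operator $\sigma_i$ replaces $\zeta_i$ by $(e\cdot\zeta_i)q-(q\cdot\zeta_i)e$. For $i<N$, let $F^{[i]}$ denote $F$ with $k_i\to k_i+q$, and let $F^{[N]}=F$. We write $\mathcal O_w$ for terms of degree at least $w$ in $(k,q)$.

Since $n\geqslant2N+1$, the scalar products of the internal vectors are independent variables, apart from $e^2=q^2=e\cdot q=0$. In particular $z_1,\dots,z_{N-1}$ are independent variables of degree two, and $z_N=-\sum_{i<N}z_i$.

**Color structure.** Let $(\Gamma,I)$ be the graph obtained by attaching the new gluon to the edge of $\Gamma$ that cuts off the legs $I$. Its color factor is $T_I\mathcal C_\Gamma$, where $T_i$ is the generator of the new gluon acting on leg $i$, and $\sum_iT_i=0$.

The space of $(N+1)$-point color factors has dimension $(N-1)\cdot(N-2)!$. Hence each amplitude is uniquely of the form $\sum_{i<N}T_i\,\mathcal B_i$, with $N$-point color structures $\mathcal B_i$. The fundamental BCJ relation states that the amplitude vanishes under $T_i\to z_i$:

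$$
\sum_{i<N}z_i\,\mathcal B_i=0 .
\tag{5.6}
$$

This form of the relation is the color-factor symmetry of Brown and Naculich [19].

**Poles.** Near $k=q=0$ a Feynman diagram has at most one singular propagator, $1/z_i$. It occurs when the new gluon is attached to leg $i$. On this pole the cubic vertex produces the polarization $(e\cdot k_i)\epsilon_i+(e\cdot\epsilon_i)q-(q\cdot\epsilon_i)e$, up to a multiple of the total momentum. This is the polarization (4.1) built from $a_i\zeta_i$ and $k_i+q$. Choosing the normalization of the new leg accordingly, we have

$$
\mathcal A_{N+1}=\sum_{i=1}^N\frac{T_i\,a_i\,\mathcal A_N^{[i]}}{z_i}+\text{(power series)} .
\tag{5.7}
$$

Define $\mathcal KF=\sum_{i=1}^Na_iF^{[i]}$. Equations (5.6) and (5.7) show that $\mathcal K\mathcal A_N=0$ at $z=0$. At $z=0$ we also have $S^{[i]}=S$, since $S$ depends only on the products $k_j\cdot k_l$. Hence $\mathcal K\mathcal N_\Gamma=0$ at $z=0$ for the numerators of (b). We can thus divide by the $z_j$:

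$$
\mathcal K\mathcal N_\Gamma=-\sum_{j<N}z_j\,x_{\Gamma,j},\qquad
x_{\Gamma,j}=-\int_0^1\!d\xi\,\frac{\partial(\mathcal K\mathcal N_\Gamma)}{\partial z_j}\Big|_{z\to\xi z}.
\tag{5.8}
$$

**Numerators.** With $x_{\Gamma,N}=0$, define

$$
\mathcal N_{\Gamma,i}=a_i\,\mathcal N_\Gamma^{[i]}+z_i\,x_{\Gamma,i},\qquad
\mathcal N_{\Gamma,I}=\sum_{i\in I}\mathcal N_{\Gamma,i}.
\tag{5.9}
$$

Equation (5.8) gives $\sum_i\mathcal N_{\Gamma,i}=0$. For each $i$, the $\mathcal N_{\Gamma,i}$ depend linearly on $\mathcal N_\Gamma$, so they obey the $N$-point Jacobi identities. These are all the relations among the $T_i\mathcal C_\Gamma$. The numerators (5.9) therefore satisfy the $(N+1)$-point Jacobi identities exactly.

Let $\mathcal A'$ be the amplitude they generate. It has the poles (5.7), so $\mathcal A_{N+1}-\mathcal A'=\sum_{i<N}T_i\,\delta_i$ with power series $\delta_i$. Both amplitudes obey Eq. (5.6), which gives $\sum_{i<N}z_i\delta_i=0$. Differentiating with respect to $z_j$ at $z=0$ shows that $\delta_j$ vanishes there. Thus

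$$
\mathcal A_{N+1}-\mathcal A'=\mathcal O_2 .
\tag{5.10}
$$

Now write the $(N+1)$-point KLT formula with the new gluon among the permuted legs. By (a), each entry of the kernel contains a sum of $z_i$ and is $\mathcal O_2$. Each partial amplitude is $\mathcal O_{-1}$. Replacing $\mathcal A_{N+1}$ by $\mathcal A'$ therefore causes an error of degree at least $2+2-1=3$, and (c) gives

$$
\mathcal M_{N+1}^{\rm flat}=\sum_{\Gamma,I}\frac{\mathcal N_{\Gamma,I}\,\widetilde{\mathcal N}_{\Gamma,I}}{d_{\Gamma,I}}+\mathcal O_3 .
\tag{5.11}
$$

The sum takes each internal or external edge of $\Gamma$ once. We will confirm the overall normalization from the poles.

**Evaluation of $x_{\Gamma,j}$.** Rotation invariance of a function $F$ reads

$$
\sum_{i\leqslant N}\sigma_iF+\sum_{i<N}\big[(e\cdot k_i)\,q\cdot\partial_i-(q\cdot k_i)\,e\cdot\partial_i\big]F=0 .
$$

Using this and $\sum_ie\cdot k_i=0$ in the Taylor expansion of $\mathcal KF$, we get

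$$
\mathcal KF=\sum_{i<N}\Big[\tfrac12z_i\,e\cdot\partial_i+\sigma_i\,q\cdot\partial_i+\tfrac12a_i(q\cdot\partial_i)^2\Big]F+\mathcal O_4 .
\tag{5.12}
$$

Through degree three, the last term contains no $z_j$. In the middle term $z_j$ arises in two ways: from $q\cdot\partial_i$ acting on $k_i\cdot k_j$, and from $\sigma_i$ acting on $\zeta_i\cdot k_j$. Hence

$$
\begin{aligned}
x_{\Gamma,j}&=-\tfrac12\,e\cdot\partial_j\mathcal N_\Gamma-v_j\mathcal N_\Gamma+\mathcal O_2,\\
v_jF&=\frac12\sum_{i<N}\Big[(1+\delta_{ij})\,\sigma_i\frac{\partial F}{\partial(k_i\!\cdot\!k_j)}+(e\cdot\zeta_i)\,q\cdot\partial_i\frac{\partial F}{\partial(\zeta_i\!\cdot\!k_j)}\Big]_{k=0}.
\end{aligned}
\tag{5.13}
$$

The expression $v_jF$ is bilinear in $e$ and $q$. Its antisymmetric part is $e_aq_bZ_j^{ab}F$ at $k=0$.

### 5.3 Derivation of the Curvature Term

We first evaluate the left side of Eq. (4.8). Put $f_{ab}=e_aq_b-q_ae_b$ and use the orthonormal coframe $\delta_{ab}+\frac12\tau e_ae_be^{iq\cdot y}$. We have $\sqrt\gamma=1$. Acting on $\zeta\tilde\zeta e^{ik\cdot y}$, the coefficients of $\tau e^{iq\cdot y}$ are

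$$
\delta R_{abcd}=\tfrac12f_{ab}f_{cd},\qquad
\delta(-i\nabla_b)=-\tfrac12e_b(e\cdot k+\sigma+\tilde\sigma),\qquad
\delta\Delta=-a\tilde a .
\tag{5.14}
$$

In the last equation, $-\sigma\tilde\sigma$ comes from the Riemann term in Eq. (2.1) and the rest comes from $-\nabla^2$. The first-order correction to $\chi_i$ is therefore given by the operator $a_i\tilde a_i/z_i$. This factorized pole is familiar from the double-copy form of soft graviton theorems [20].

Equation (4.8) becomes

$$
\mathcal M_{N+1}^{\rm flat}=\sum_{i=1}^N\frac{a_i\tilde a_i}{z_i}\big(\mathcal M_N^{\rm flat}\big)^{[i]}+\sum_w\delta B_w ,
\tag{5.15}
$$

where $\delta B_w$ is the variation of $B_w$ at fixed frame components of the $\chi_i$. It is a polynomial, so we may set $k_1=\dots=k_{N-1}=0$ in it. Terms with one derivative on each of two legs then vanish, and Eqs. (4.4) and (5.14) give

$$
\delta B_2\big|_{k=0}=\rho(\delta R)-\frac14\sum_{j<N}(\sigma_j+\tilde\sigma_j)(e\cdot\partial_j)(q\cdot\partial_j)\mathcal M_N^{\rm flat}\big|_{k=0}.
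\tag{5.16}
$$

We next evaluate the double-copy (5.11). Expand the $N$-point denominators as

$$
\frac1{d_\Gamma}=\frac1{d_\Gamma^0}+\sum_Ib_{\Gamma,I}\,k_I^2+\mathcal O_4 .
\tag{5.17}
$$

For an internal edge, $b_{\Gamma,I}=-1/[d^0_\Gamma\,\bar p_I^2(0)]$. For an external edge, $b_{\Gamma,i}=\partial(1/d_\Gamma)/\partial\mu_i$ accounts for the dependence of the 4d momenta on $\mu_i=k_i^2$.

An internal edge has $\mathcal N_{\Gamma,I}=a_I\mathcal N_\Gamma+\mathcal O_2$ and one extra propagator. It contributes $-b_{\Gamma,I}(a_I\mathcal N_\Gamma)(\tilde a_I\widetilde{\mathcal N}_\Gamma)+\mathcal O_3$.

For an external edge, the shift $[i]$ changes $\mu_i$ by $z_i$, whereas the 4d momenta of the graph $(\Gamma,i)$ are unshifted. Thus

$$
\frac1{d_{\Gamma,i}}=\frac1{z_i}\Big(\frac1{d_\Gamma}\Big)^{[i]}-b_{\Gamma,i}+\mathcal O_2 .
$$

Inserting Eq. (5.9), we recover exactly the pole terms of Eq. (5.15), which confirms the normalization in Eq. (5.11). Suppressing the label $\Gamma$, the remaining terms give

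$$
\sum_w\delta B_w=\sum_\Gamma\Big\{\frac1{d^0}\sum_{j<N}\Big[(a_j\mathcal N^{[j]})\tilde x_j+x_j(\tilde a_j\widetilde{\mathcal N}^{[j]})+z_jx_j\tilde x_j\Big]-\sum_Ib_I(a_I\mathcal N)(\tilde a_I\widetilde{\mathcal N})\Big\}+\mathcal O_3 .
$$

At $k=0$ we have $z_j=0$ and $a_j=\sigma_j$. By Eq. (5.13), the part of degree two is

$$
\begin{aligned}
\delta B_2\big|_{k=0}=-\sum_\Gamma\Big\{&\frac1{d^0}\sum_{j<N}\Big[\tfrac12(\sigma_j\,q\cdot\partial_j\mathcal N)(e\cdot\partial_j\widetilde{\mathcal N})+(\sigma_j\mathcal N)(\tilde v_j\widetilde{\mathcal N})+(\zeta\leftrightarrow\tilde\zeta)\Big]\\
&+\sum_Ib_I(\sigma_I\mathcal N)(\tilde\sigma_I\widetilde{\mathcal N})\Big\}_{k=0}.
\end{aligned}
\tag{5.18}
$$

We equate Eqs. (5.16) and (5.18), and average the result with its image under $(e,q)\to(q,-e)$. This substitution preserves $f$, $\delta R$ and all $\sigma_i$. The average therefore antisymmetrizes the remaining pair $e,q$. It removes the second term of Eq. (5.16) and replaces $v_j$ by $e_aq_bZ_j^{ab}$.

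Using $\sigma=\frac12f_{ab}J^{ab}$, we obtain for $R_{abcd}=\frac12f_{ab}f_{cd}$

$$
\begin{aligned}
\rho(R)=R_{abcd}\sum_\Gamma\Big\{&\frac1{d^0}\sum_{j<N}\Big[\tfrac14(J_j^{ab}\partial_j^c\mathcal N)(\partial_j^d\widetilde{\mathcal N})-\tfrac12(J_j^{ab}\mathcal N)(\tilde Z_j^{cd}\widetilde{\mathcal N})+(\zeta\leftrightarrow\tilde\zeta)\Big]\\
&-\frac12\sum_Ib_I(J_I^{ab}\mathcal N)(\tilde J_I^{cd}\widetilde{\mathcal N})\Big\}_{k=0}.
\end{aligned}
\tag{5.19}
$$

The tensors $f_{ab}f_{cd}$ span a nonzero invariant subspace of the irreducible $O(n)$ representation of Weyl tensors. They therefore span all of it, and Eq. (5.19) holds for every Ricci-flat curvature.

By rotation invariance, the last line is unchanged when $I$ is replaced by its complement, so we may take $N\notin I$. Equations (5.4) and (5.17) then identify Eq. (5.19) as the curvature term of $\sum_\Gamma(\mathcal N_\Gamma/d_\Gamma)\star\mathcal N_\Gamma$.

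Finally, we expand the second factor in the half-ladder numerators $\mathcal N_\alpha$. The coefficients are the same integers that express the color factors in the half-ladder basis, so the first factors sum to $A_\alpha$. This proves Eq. (5.3).

Three remarks follow.

1. On a torus the curvature term is absent, and Eq. (5.3) is the expansion of the exact double-copy of Refs. [5,11,12].
2. The curvature term also vanishes when all legs have helicity $\pm2$, since $J$ and $Z$ involve the internal polarizations.
3. There is no conflict with the spectral condition of Ref. [12]. That condition concerns products of 4d amplitudes of definite KK modes, whereas we take the product before integrating over $Y$.

### 5.4 Extension to All Orders

Let $\mathcal W_j$ be the space of tensors with the symmetries that $\nabla^jR$ has in linearized vacuum gravity. These tensors are symmetric in the derivative indices, obey both Bianchi identities and are traceless. They form the irreducible $O(n)$ representation with Young diagram $(j+2,2)$, as in the standard description of Ricci-flat jets [21]. Let $W_j$ be the projection of $\nabla^jR$ onto $\mathcal W_j$.

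On a Ricci-flat manifold, $\nabla^jR$ violates the defining identities of $\mathcal W_j$ only through commutators of derivatives. Hence $\nabla^jR-W_j$ is a polynomial of degree at least two in lower derivatives of $R$. By induction on $j$, we can write

$$
B_w=\sum_{\ell=0}^{\lfloor w/2\rfloor}B_{w,\ell},
\tag{5.20}
$$

where $B_{w,\ell}$ has degree $\ell$ in the $W_j$. The upper limit holds because each $W_j$ has weight at least two.

Now use the background (4.7) with $\ell$ waves. Each $W_j$ vanishes at $\tau=0$, so terms of degree greater than $\ell$ do not contribute to $\langle B_w\rangle$. Equation (4.8) gives the recursion

$$
\langle B_{w,\ell}\rangle=[\mathcal M^{\rm flat}_{N+\ell}]_w-\sum_{\ell'<\ell}\langle B_{w,\ell'}\rangle .
\tag{5.21}
$$

On the left, all $\ell$ parameters $\tau_\lambda$ are used by the curvature factors. The $\chi_i$ are thus plane waves with arbitrary $k_1,\dots,k_{N-1}$, and each $W_j$ takes its linearized value $\frac12(iq_\lambda)^{\otimes j}f_\lambda f_\lambda$.

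The left side is a polynomial, so its generic values determine all its values. The linearized tensors span $\mathcal W_j$ by irreducibility, and different $j$ are separated by their degree in $q_\lambda$. Equation (5.21) therefore determines $B_{w,\ell}$ completely.

*On every closed Ricci-flat manifold, the coefficient of $E^{2-w}$ in $\mathcal M_N$ is obtained by Eq. (5.21) from the KLT products of flat-space gluon amplitudes with $N,N+1,\dots,N+\lfloor w/2\rfloor$ legs.*

## 6 Conclusions

We have extended the equivalence theorem and the double-copy of Ref. [5] from a flat fifth dimension to all closed Ricci-flat spaces. The exact GRET (2.5) trades the growing polarizations of KK gravitons for the wavefunctions (2.4). It leads to the expansion (3.4), which bounds every $N$-point amplitude by $E^2$ with the full KK tower included.

Through the NLO, the amplitude is the deformed KLT product (5.3) of $N$-gluon amplitudes. The BCJ relation is the reason that no higher-point input is needed there: by Eq. (5.10), it fixes the gauge amplitude with one additional gluon to just the accuracy that gravity requires. At higher orders we have the recursion (5.21), but not a closed formula in $N$-point data. Warping, fluxes and loop corrections are not covered by our proofs.

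## Appendix A. Four-Point Check of the Curvature Term

At four points $\mathcal M_4^{\rm flat}=\hat\kappa^2\mathsf K\widetilde{\mathsf K}/(4\hat s\hat t\hat u)$, where the hatted invariants are built from the $K_i$. With $(ij)=\epsilon_i\cdot\epsilon_j$ and $[ij]=\epsilon_i\cdot K_j$, the kinematic factor is [22]

$$
\begin{aligned}
\mathsf K={}&\hat t\hat u\,(12)(34)+\hat s\hat u\,(14)(23)+\hat s\hat t\,(13)(24)\\
&-2\hat s\,\{[41][23]\,(13)+[31][24]\,(14)+[32][14]\,(24)+[42][13]\,(23)\}\\
&-2\hat t\,\{[21][43]\,(13)+[31][42]\,(12)+[12][34]\,(24)+[13][24]\,(34)\}\\
&-2\hat u\,\{[21][34]\,(14)+[41][32]\,(12)+[23][14]\,(34)+[43][12]\,(23)\}.
\end{aligned}
\tag{A.1}
$$

Take $Y=Y_0\times T^2$, with orthonormal vectors $\omega,\omega'$ on the torus. Let $U_i$ be divergence-free vector eigenfunctions on $Y_0$. Choose $\chi_i=(U_i\omega+\omega U_i)/\sqrt2$ for $i=1,2$, and the same with $\omega'$ for $i=3,4$.

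As a reference, let $\mathcal M_{\rm ref}$ be the flat amplitude expanded through degree two, with $\mathsf K$ exactly as printed and each $k_i$, including $k_4$, replaced by $-i\nabla$ acting on $U_i$. We write $R_{1234}=R_{abcd}U_1^aU_2^bU_3^cU_4^d$ and quote integrands in units of $\hat\kappa^2/8$.

**Feynman diagrams.** The external states are modes of two Maxwell fields on $\mathbb R^{1,3}\times Y_0$, which have no quartic vertex in the Kaluza-Klein parametrization. Let $\mathcal F_i$ be the field strength of $U_ie^{ip_i\cdot x}$, and put

$$
X_{ij\,AB}=\mathcal F_{iAC}\mathcal F_{jB}{}^C+(i\leftrightarrow j),\qquad \Phi_{ij}=\mathcal F_{iAB}\mathcal F_j^{AB}.
$$

Exchange of the graviton and the torus moduli gives the exact amplitude

$$
\mathcal M_4=\frac{\hat\kappa^2}8\int_Y\Big[2X_{12}\cdot\frac1{\Delta-s}X_{34}-\Phi_{12}\frac1{\Delta-s}\Phi_{34}+\Phi_{13}\frac1{\Delta-u}\Phi_{24}+\Phi_{14}\frac1{\Delta-t}\Phi_{23}\Big].
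\tag{A.2}
$$

At leading order $X_{12\,ab}=s\,U_{1(a}U_{2b)}$, so the Riemann term in $\Delta$ contributes $2(R_{1324}+R_{1423})$.

To bring the derivative terms to the form of $\mathcal M_{\rm ref}$, we integrate by parts and use the Ricci identity. With each $k_i$ acting on its own leg, this gives

$$
\int_Y\big\{([21]+[24])([42]+[43])-[23][41]\big\}\,(13)=\int_YR_{1324},
\tag{A.3}
$$

together with its permutations. The structures $(13),(24),(14),(23)$ contribute $-4(R_{1324}+R_{1423})$ in total. The structures $(12),(34)$ contribute $4(t-u)R_{1234}/s$. Hence

$$
\mathcal M_4=\mathcal M_{\rm ref}+\frac{\hat\kappa^2}8\int_Y\Big[\frac{4(t-u)}sR_{1234}-2(R_{1324}+R_{1423})\Big]+\mathcal O(E^{-2}).
\tag{A.4}
$$

**Double-copy.** In Eq. (5.3) we use the polarizations (4.1) and eliminate $k_4$. Up to exchange of the two factors, the vectors can be distributed between them in two ways. The dependence on $r_4$ cancels in each.

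* For $(\omega,\omega,\omega',\omega')\otimes(U_1,U_2,U_3,U_4)$, the explicit Riemann term of Eq. (5.2) vanishes. The symmetrized derivatives differ from those in $\mathcal M_{\rm ref}$ by $4(tR_{1324}+uR_{1423})/s$.
* For $(\omega,\omega,U_3,U_4)\otimes(U_1,U_2,\omega',\omega')$, the reordering terms cancel against the second term of $Z$ in Eq. (5.1). The first term of $Z$ leaves $2(t-u)R_{1234}/s$.

Using $R_{1234}=R_{1324}-R_{1423}$ and $t+u=-s$ at this order, the two contributions add up to the integrand of Eq. (A.4).
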